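\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Matt}{T}
\DeclareMathOperator{\Mats}{S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Fbar{\overline{\mathbb{F}}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calN{\mathcal{N}}
\def\calP{\mathcal{P}}
\def\calX{\mathcal{X}}
\def\calZ{\mathcal{Z}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
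\newtheorem{claim}{Claim}[section]

\title{Spaces of triangularizable matrices over finite fields: The field with two elements, and the optimal spaces in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a field $\F$, let $t_n(\F)$ be the largest dimension of a linear space of $n$-by-$n$ matrices each of which is triangularizable over $\F$. De Seguins Pazzis has shown that $t_n(\F)=\frac{n(n+1)}{2}$ for every non-quadratically closed field with more than two elements, and has conjectured that $\F_2$ is no exception.

We prove this conjecture, and we classify the spaces of dimension $t_n(\F)$ over every finite field with characteristic $2$, including $\F_2$. Up to conjugation, they are the block upper-triangular spaces whose diagonal blocks are copies of $\Mat_1(\F)$ and $\mathfrak{sl}_2(\F)$. We also find the greatest dimension, and all the extremal spaces, for matrices over $\F_2$ with at most two eigenvalues in an algebraic closure.
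\end{abstract}

\section{Introduction}

Throughout, $\F$ is a field, $\Fbar$ is an algebraic closure of it, and $n$ is a positive integer. We write $\Mat_n(\F)$ for the algebra of $n$-by-$n$ matrices over $\F$, and $\Matt_n(\F)$, $\Mats_n(\F)$ and $\mathfrak{sl}_n(\F)$ for its subspaces of upper-triangular, symmetric and trace zero matrices. Two subsets of $\Mat_n(\F)$ are \textbf{similar} when they are conjugate under $\GL_n(\F)$.

Following de Seguins Pazzis \cite{dSP1}, we call a linear subspace of $\Mat_n(\F)$ \textbf{weakly triangularizable} if each of its matrices, taken on its own, is triangularizable over $\F$, i.e., has all its eigenvalues in $\F$. The largest dimension of such a subspace is denoted by $t_n(\F)$, and the subspaces that attain it are called \textbf{optimal}. The example of $\Matt_n(\F)$ gives $t_n(\F) \geq \binom{n+1}{2}$. Whether this is an equality is a counterpart of the question solved by Gerstenhaber \cite{Gerstenhaber} for spaces of nilpotent matrices. The answer depends on whether $\F$ is \textbf{quadratically closed}, which here means that it has no extension of degree $2$.

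\begin{theo}[de Seguins Pazzis \cite{dSP1,dSP3}]\label{theo:knowndim}
Assume that $|\F|>2$ and $n \geq 2$. The equality $t_n(\F)=\binom{n+1}{2}$ holds exactly when $\F$ is not quadratically closed.
\end{theo}

The finite fields with characteristic $2$ and more than two elements are treated in \cite{dSP3}, and all the other cases in \cite{dSP1}.

To describe the optimal spaces we need one more notion from these articles. The \textbf{joint} $S_1 \vee \cdots \vee S_r$ of linear spaces of square matrices consists of the block upper-triangular matrices whose $i$-th diagonal block lies in $S_i$ for every $i$, the blocks above the diagonal being arbitrary. By a \textbf{standard joint} we mean a joint of copies of $\Mat_1(\F)$ and, in characteristic $2$ only, of $\mathfrak{sl}_2(\F)$. In characteristic other than $2$, the only standard joint in $\Mat_n(\F)$ is thus $\Matt_n(\F)$. Every standard joint in $\Mat_n(\F)$ has dimension $\binom{n+1}{2}$. It is weakly triangularizable if $\F$ is perfect, since $t^2+\alpha$ always splits over a perfect field with characteristic $2$.

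\begin{theo}[de Seguins Pazzis \cite{dSP1,dSP2,dSP3}]\label{theo:knownclass}
Every optimal weakly triangularizable subspace of $\Mat_n(\F)$ is similar to a standard joint in each of the following situations:
\begin{enumerate}[(a)]
\item $\F$ is finite with odd characteristic;
\item $\F$ is perfect with characteristic $2$, is not quadratically closed, and $|\F| \geq n$.
\end{enumerate}
\end{theo}

The optimal spaces over the other infinite non-quadratically closed fields are also described in \cite{dSP1}. Two questions were therefore left open:
\begin{enumerate}[(1)]
\item Is $t_n(\F_2)=\binom{n+1}{2}$?
\item What are the optimal spaces over a finite field with characteristic $2$ and fewer than $n$ elements?
\end{enumerate}
A positive answer to (1) is conjectured in \cite{dSP3} and in section 1.3 of \cite{dSPfew2}. The latter reports that the known techniques stop at $n=3$, and it also conjectures that the optimal spaces over $\F_2$ are the conjugates of the standard joints. For $|\F|>2$, an answer to (2) is announced in \cite{dSP3} for a future article, which to our knowledge has not appeared.

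Our main result answers both questions.

\begin{theo}\label{theo:main}
Let $\F$ be a finite field, and $S$ be a weakly triangularizable subspace of $\Mat_n(\F)$. Then $\dim S \leq \binom{n+1}{2}$, and equality holds if and only if $S$ is similar to a standard joint.
\end{theo}

The proof treats all finite fields at once and uses neither Theorem \ref{theo:knowndim} nor Theorem \ref{theo:knownclass}. Adding the results of \cite{dSP1} on infinite fields, we can remove the cardinality assumptions from both theorems:

\begin{cor}\label{cor:allfields}
Let $\F$ be an arbitrary field, and let $n \geq 2$.
\begin{enumerate}[(a)]
\item One has $t_n(\F)=\binom{n+1}{2}$ if and only if $\F$ is not quadratically closed.
\item If $\F$ is perfect with characteristic $2$ and is not quadratically closed, then the optimal weakly triangularizable subspaces of $\Mat_n(\F)$ are the conjugates of the standard joints.
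\end{enumerate}
\end{cor}

The inequality in Theorem \ref{theo:main} extends to affine subspaces, and over $\F_2$ it has a sharp quantitative form.

\begin{theo}\label{theo:affine}
Let $\F$ be a finite field, and $\calA$ be an affine subspace of $\Mat_n(\F)$ with $\dim \calA>\binom{n+1}{2}$. Then some matrix of $\calA$ is not triangularizable over $\F$. If $\F=\F_2$, then at least one eighth of the matrices of $\calA$ are not triangularizable.
\end{theo}

For every $n \geq 2$, the proportion $\frac{1}{8}$ is attained by $\Mat_2(\F_2) \vee \Matt_{n-2}(\F_2)$.

Our last result concerns a weaker condition over $\F_2$. As in \cite{dSPfew2}, a linear space of matrices is called \textbf{$\overline{2}$-spec} if each of its elements has at most two distinct eigenvalues in $\Fbar$. Every weakly triangularizable space over $\F_2$ is $\overline{2}$-spec. Set
$$J:=\begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix} \in \Mat_2(\F_2) \quad \text{and} \quad
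\calB_4(\F_2):=(J \oplus J)\,\Mats_4(\F_2).$$

\begin{theo}\label{theo:2spec}
Let $n \geq 3$, and $S$ be a $\overline{2}$-spec subspace of $\Mat_n(\F_2)$. Then $\dim S \leq \binom{n+1}{2}$. Equality holds if and only if either $S$ is similar to a standard joint, or $n=4$ and $S$ is similar to $\calB_4(\F_2)$.
\end{theo}

This settles another conjecture from section 1.3 of \cite{dSPfew2}, which predicts the above inequality and states that equality forces $S$ to be weakly triangularizable. The space $\calB_4$ is studied in that same article, in a different basis, over larger fields. Over $\F_2$ it is a counterexample to the second statement, and Theorem \ref{theo:2spec} says that it is the only one.

Let us describe the method. If $|\F|=q$, then every triangularizable matrix $M$ satisfies
$$\tr(M^{q+1})=\tr(M^2).$$
The two sides have different degrees, and this forces the second derivatives of the polynomial $\tr(M^{q+1})$ to vanish along any weakly triangularizable subspace. We call a space with this property \emph{flat}. Unlike weak triangularizability, flatness is a condition on the span of the space over $\Fbar$, where generic elements are available. The small size of $\F$, which is the obstacle to the adapted vectors method of \cite{dSP3}, is then harmless. A generic element yields the bound on the dimension. It also shows that a flat space of maximal dimension is a Jordan algebra, whose structure can be read from its Peirce decomposition.

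Several ingredients come from earlier work. Our dimension count is modelled on the proof of Gerstenhaber's inequality by Mathes, Omladi\v{c} and Radjavi \cite{MOR}, who also approach the case of equality through stability under powers and Jordan products. For $q=2$, flatness means that the alternating trilinear form $\tr([A,B]C)$ vanishes on the space. Subspaces of complex semisimple Lie algebras with the analogous property were studied by Hivert \cite{Hivert} in connection with wonderful compactifications. For Peirce decompositions in general, see \cite{McCrimmon}; we prove the little that we need.

The article is laid out as follows.
\begin{itemize}
\item Section \ref{section:tools} introduces flat spaces and collects two lemmas on spectra.
\item Section \ref{section:dimension} bounds the dimension of a flat space. This answers question (1) and proves Theorem \ref{theo:affine}.
\item Section \ref{section:optimal} analyzes the flat spaces of maximal dimension, and completes the proof of Theorem \ref{theo:main}.
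\item Section \ref{section:2spec} proves Theorem \ref{theo:2spec}. An additional argument is needed there when $n \equiv 2 \pmod 4$.
\end{itemize}
We do not address the value of $t_n(\F)$ for quadratically closed fields.

\section{Main technical concepts}\label{section:tools}

From now on $\F$ is finite, with cardinality $q$ and characteristic $p$.

\subsection{Notation}

We identify matrices with endomorphisms, and we write $\chi_M$ for the characteristic polynomial of $M$. Given a vector $x$ of a space $V$ and a linear form $\varphi \in V^\star$, the endomorphism $y \mapsto \varphi(y)\,x$ is denoted by $\varphi \otimes x$, and $x^\bot$ is the space of the linear forms that vanish at $x$. For a linear space $\calX$ of square matrices, $\calX^\bot$ is its orthogonal complement for the nondegenerate form $(B,C) \mapsto \tr(BC)$. We set $\ad_A(B):=AB-BA$.

For a linear subspace $S$ of $\Mat_n(\F)$, we denote by $S_{\Fbar}$ its span in $\Mat_n(\Fbar)$. The dimension of $S_{\Fbar}$ over $\Fbar$ equals $\dim S$, and $S_{\Fbar} \cap \Mat_n(\F)=S$.

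\subsection{Flat spaces, and the Flatness Lemma}

Every function $\F^d \rightarrow \F$ is represented by a unique \emph{reduced} polynomial, i.e., one with degree less than $q$ in each variable. It is obtained from any representing polynomial by repeatedly replacing $x_i^q$ with $x_i$. The \textbf{degree} of the function is the total degree of its reduced polynomial. This is the least degree of a representing polynomial, so it is unaffected by affine changes of coordinates.

\begin{Def}
For $A,B,C$ in $\Mat_n(\Fbar)$, set
$$\beta_A(B,C):=\tr\bigl(\ad_A^{\,q-1}(B)\,C\bigr).$$
A linear subspace $S$ of $\Mat_n(\F)$ is called \textbf{flat} when $\beta_A(B,C)=0$ for all $A,B,C$ in $S_{\Fbar}$.
\end{Def}

\begin{lemma}[Flatness Lemma]\label{lemma:flat}
Let $S$ be a linear subspace of $\Mat_n(\F)$, and let $M_0 \in \Mat_n(\F)$. If the function $M \mapsto \tr(M^{q+1})$ has degree at most $q$ on the affine space $M_0+S$, then $S$ is flat.

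In particular, every weakly triangularizable subspace of $\Mat_n(\F)$ is flat.
\end{lemma}

\begin{proof}
Take a basis $(M_1,\dots,M_d)$ of $S$ and indeterminates $x_1,\dots,x_d$. Set
$$X:=\sum_{i=1}^d x_i M_i \quad \text{and} \quad P:=\tr(X^{q+1}) \in \F[x_1,\dots,x_d].$$
The polynomial $P$ is homogeneous of degree $q+1$, and $\tr((M_0+X)^{q+1})-P$ has degree at most $q$. Hence the function that $P$ defines on $\F^d$ has degree at most $q$.

Reduction leaves unchanged the monomials whose exponents are all less than $q$, and it lowers the degree of the others. Therefore no monomial of the first kind occurs in $P$. In other words, $P$ is a linear combination of monomials $x_i^q x_j$, where $i=j$ is allowed. Since $q=0$ in $\F$, all the second order partial derivatives of such a monomial vanish, and hence so do those of $P$.

On the other hand $\frac{\partial P}{\partial x_k}=(q+1)\tr(X^qM_k)=\tr(X^q M_k)$, which gives
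$$\frac{\partial^2 P}{\partial x_l\, \partial x_k}=\sum_{s=0}^{q-1}\tr\bigl(X^s M_l X^{q-1-s}M_k\bigr)=\tr\bigl(\ad_X^{\,q-1}(M_l)\,M_k\bigr).$$
For the last equality we have applied the identity $\sum_{s=0}^{q-1} a^s b^{q-1-s}=(a-b)^{q-1}$, valid in $\F_p[a,b]$, to the left and right multiplications by $X$. Specializing the $x_i$ in $\Fbar$, we get $\beta_A(M_l,M_k)=0$ for all $A \in S_{\Fbar}$ and all $k,l$. Thus $S$ is flat, by bilinearity.

Finally, if all the eigenvalues of $M$ lie in $\F$ then $\tr(M^{q+1})=\tr(M^2)$. As $2 \leq q$, the last statement follows.
\end{proof}

\subsection{Two lemmas on spectra}

\begin{lemma}\label{lemma:closed}
Let $m \geq 1$ and $k \geq 0$. The matrices with at most $k$ distinct eigenvalues form a Zariski closed subset of $\Mat_m(\Fbar)$.
\end{lemma}

\begin{proof}
Let $Q \geq m$ be a power of $p$. For every $M \in \Mat_m(\Fbar)$, the matrix $M^Q$ is diagonalizable and has as many distinct eigenvalues as $M$. Their number is at most $k$ if and only if $I_m,M^Q,\dots,M^{kQ}$ are linearly dependent, which is a closed condition.
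\end{proof}

The following theorem is the only nonelementary result that we quote in our proofs.

\begin{theo}[Quinlan \cite{Quinlan}, de Seguins Pazzis \cite{dSPrank}]\label{theo:trivialspectrum}
Let $\K$ be a field. A linear subspace of $\Mat_m(\K)$ in which no matrix has a nonzero eigenvalue in $\K$ has dimension at most $\binom{m}{2}$.
\end{theo}

Until Section \ref{section:2spec} we only need it for spaces of nilpotent matrices, a case due to Gerstenhaber \cite{Gerstenhaber} and, for small fields, to Serezhkin \cite{Serezhkin}. The next lemma is a rough variant of the bound obtained in \cite{dSPsole} for spaces of matrices with a sole eigenvalue.

\begin{lemma}[Block Lemma]\label{lemma:block}
Let $V$ be a vector space of dimension $m \geq 1$ over a field $\K$. Let $W$ be a linear subspace of $\End(V)$ in which every non-invertible element is nilpotent. Then $\dim W \leq \binom{m+1}{2}$. If equality holds, then either $m=1$ and $W=\End(V)$, or $m=2$ and $W=\mathfrak{sl}(V)$.
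\end{lemma}

\begin{proof}
We may assume that $m \geq 2$. Let $x \in V$ be nonzero. The subspace $W':=\{u \in W : u(x)=0\}$ has codimension at most $m$ in $W$, and its elements are nilpotent. The natural map $W' \rightarrow \End(V/\K x)$ has rank at most $\binom{m-1}{2}$ by Theorem \ref{theo:trivialspectrum}, and its kernel is $W \cap (x^\bot \otimes x)$. Hence
$$\dim W \leq m+\binom{m-1}{2}+(m-1)=\binom{m+1}{2}.$$
If equality holds, then $W$ includes $x^\bot \otimes x$ for every nonzero $x$. These subspaces span $\mathfrak{sl}(V)$, so $m^2-1 \leq \binom{m+1}{2}$. It follows that $m=2$ and $W=\mathfrak{sl}(V)$.
\end{proof}

\section{The greatest possible dimension for a flat space}\label{section:dimension}

In this section we prove the following statement.

\begin{prop}\label{prop:dimension}
Let $S$ be a flat subspace of $\Mat_n(\F)$.
\begin{enumerate}[(a)]
\item One has $\dim S \leq \binom{n+1}{2}$.
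\item If $\dim S=\binom{n+1}{2}$, then for all $A,B$ in $S$ and all $k \geq 0$, the matrices $A^k$, $AB+BA$ and $ABA$ belong to $S$. In particular $I_n \in S$.
\end{enumerate}
\end{prop}

\subsection{Setting the proof up}

We work over $\Fbar$, with the space $W:=S_{\Fbar}$. Let $r$ be the greatest number of distinct eigenvalues of an element of $W$, and let $\Omega$ be the set of the elements of $W$ with exactly $r$ distinct eigenvalues. By Lemma \ref{lemma:closed}, $\Omega$ is a nonempty Zariski open subset of $W$, and hence it is dense in $W$.

Fix $A \in \Omega$. Denote by $\lambda_1,\dots,\lambda_r$ its eigenvalues, by $V_1,\dots,V_r$ the corresponding generalized eigenspaces, and by $n_1,\dots,n_r$ their dimensions. We write endomorphisms in block form along $V_1 \oplus \cdots \oplus V_r$, and we denote by $B_i \in \End(V_i)$ the $i$-th diagonal block of $B$. Let $\calP$ be the space of all block upper-triangular endomorphisms, and $\calN$ be the subspace of those whose diagonal blocks vanish. Then
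$$\calP^\bot=\calN \quad \text{and} \quad \dim \calN=\sum_{i<j} n_i n_j.$$
For a linear subspace $\calX$ of $\Mat_n(\Fbar)$, set
$$\Delta(\calX):=\{(B_1,\dots,B_r) \mid B \in \calX \cap \calP\}.$$

\subsection{The upper bound}

\begin{claim}\label{claim:count}
Let $\calX$ be a linear subspace of $\Mat_n(\Fbar)$ such that $\beta_A$ vanishes on $\calX \times \calX$. Then $\dim \calX \leq \dim \calN+\dim \Delta(\calX)$.
\end{claim}

\begin{proof}
For $i<j$, the map $\ad_A$ acts on the block $\Hom(V_j,V_i)$ as the sum of $(\lambda_i-\lambda_j)\id$ and of a nilpotent map. Hence $\ad_A$ induces an automorphism of $\calN$. It follows that $\ad_A^{\,q-1}$ maps $\calX \cap \calN$ injectively into
$$\calN \cap \calX^\bot=(\calP+\calX)^\bot.$$
Therefore
$$\dim (\calX \cap \calN) \leq n^2-\dim(\calP+\calX)=\dim \calN-\dim \calX+\dim(\calX \cap \calP).$$
We conclude by noting that $\dim (\calX \cap \calP)=\dim(\calX \cap \calN)+\dim \Delta(\calX)$.
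\end{proof}

\begin{claim}\label{claim:sole}
For every $B \in W \cap \calP$, each diagonal block $B_i$ has exactly one eigenvalue.
\end{claim}

\begin{proof}
For $i \neq j$, the resultant of the characteristic polynomials of $A_i+sB_i$ and $A_j+sB_j$ is a polynomial in $s$ that does not vanish at $0$. Hence, for all but finitely many $s \in \Fbar$, the $r$ diagonal blocks of $A+sB$ have pairwise disjoint spectra. Since $A+sB$ belongs to $W \cap \calP$, it has at most $r$ distinct eigenvalues, so for these values of $s$ each block has exactly one.

Rescaling, we see that $s'A_i+B_i$ has exactly one eigenvalue for infinitely many $s' \in \Fbar$. By Lemma \ref{lemma:closed} this holds for all $s'$, and in particular for $s'=0$.
\end{proof}

Set $W_i:=\{B_i \mid B \in W \cap \calP\}$. By Claim \ref{claim:sole}, every non-invertible element of $W_i$ is nilpotent. Since $S$ is flat, Claim \ref{claim:count} applies to $W$, and with the Block Lemma we obtain
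\begin{equation}\label{eq:chain}
\begin{aligned}
\dim W & \leq \dim \calN+\dim \Delta(W) \leq \dim \calN+\sum_{i=1}^r \dim W_i \\
& \leq \sum_{i<j} n_in_j+\sum_{i=1}^r \binom{n_i+1}{2}=\binom{n+1}{2}.
\end{aligned}
\end{equation}
This proves point (a) of Proposition \ref{prop:dimension}.

\subsection{The case of equality}

Assume now that $\dim S=\binom{n+1}{2}$, so that all the inequalities in \eqref{eq:chain} are equalities. Then $\Delta(W)=W_1 \times \cdots \times W_r$. Moreover, for each $i$, either $n_i=1$ and $W_i=\End(V_i)$, or $n_i=2$ and $W_i=\mathfrak{sl}(V_i)$. In the second case $p=2$, because the diagonal matrix with entries $1$ and $-1$ must have only one eigenvalue. In both cases, $W_i$ contains \emph{every} endomorphism of $V_i$ that has only one eigenvalue.

Let $k \geq 0$, and set $\calX:=W+\Fbar A^k$. The matrix $A^k$ is block diagonal and each of its diagonal blocks has only one eigenvalue, so $\Delta(\calX)=\Delta(W)$. Moreover $\ad_A(A^k)=0$, and $\tr(\ad_A(B)A^k)=0$ for every matrix $B$. Hence $\beta_A$ vanishes on $\calX \times \calX$, and Claim \ref{claim:count} gives
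$$\dim \calX \leq \dim \calN+\dim \Delta(W)=\dim W.$$
Therefore $A^k \in W$. Since $A$ was an arbitrary element of the dense subset $\Omega$, we conclude that $M^k \in W$ for all $M \in W$.

Now let $A$ and $B$ be any two elements of $W$. For all $s \in \Fbar$, the matrices $(A+sB)^2$ and $(A+sB)^3$ belong to $W$. Since $\Fbar$ is infinite, so do their coefficients on $s$, namely $AB+BA$ and $A^2B+ABA+BA^2$. Applying the first fact to $A^2$ and $B$, and subtracting, we get $ABA \in W$. As $W \cap \Mat_n(\F)=S$, this proves point (b) of Proposition \ref{prop:dimension}.

\subsection{Application to triangularizable matrices}

The Flatness Lemma and Proposition \ref{prop:dimension} immediately give the inequality in Theorem \ref{theo:main}. In particular $t_n(\F_2)=\binom{n+1}{2}$.

\begin{proof}[Proof of Theorem \ref{theo:affine}]
The translation vector space of $\calA$ is too large to be flat. By the Flatness Lemma, the function
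$$M \in \calA \longmapsto \tr(M^{q+1})-\tr(M^2)$$
then has degree exactly $q+1$. In particular it is nonzero, whereas it vanishes at every triangularizable matrix.

If $q=2$, choose affine coordinates on $\calA$, numbered so that $x_1x_2x_3$ occurs in the reduced polynomial of this function. Whatever values are given to the other coordinates, the coefficient on $x_1x_2x_3$ remains $1$. Hence the function is nonzero at one at least of the eight corresponding points.
\end{proof}

\section{The optimal spaces}\label{section:optimal}

We prove a result on flat spaces that will serve for both Theorems \ref{theo:main} and \ref{theo:2spec}.

\begin{prop}\label{prop:structure}
Let $S$ be a flat subspace of $\Mat_n(\F)$ with dimension $\binom{n+1}{2}$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $S$ is similar to a standard joint;
\item $S$ contains a matrix that is not triangularizable over $\F$ and has at least three distinct eigenvalues in $\Fbar$;
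\item $n \in \{2,4\}$ and $S$ is not weakly triangularizable; if moreover $n=4$ and $q=2$, then $S$ is similar to $\calB_4(\F_2)$.
\end{enumerate}
\end{prop}

Only outcome (i) is possible for a weakly triangularizable space. Hence this proposition will complete the proof of Theorem \ref{theo:main}.

\subsection{The Peirce decomposition}

We come back to the ground field, and set $V:=\F^n$. Since $I_n \in S$, we can choose a list $(e_1,\dots,e_r)$ of nonzero idempotents of $S$, with sum $I_n$ and with $e_ie_j=0$ for $i \neq j$, whose length $r$ is as large as possible. Set $V_i:=\im e_i$ and $n_i:=\dim V_i$, and identify $\Hom(V_j,V_i)$ with $e_i\End(V)e_j$. For $i \neq j$, set
$$S_i:=\{e_iMe_i \mid M \in S\} \quad \text{and} \quad S_{i,j}:=\{e_iMe_j+e_jMe_i \mid M \in S\}.$$
By point (b) of Proposition \ref{prop:dimension}, applied to $A=e_i$ and to $A=e_i+e_j$, all these spaces are included in $S$. Therefore
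\begin{equation}\label{eq:Peirce}
S=\bigoplus_{i} S_i \;\oplus\; \bigoplus_{i<j} S_{i,j}.
\end{equation}
We will always write the elements of $S_{i,j}$ in the form $X+Y$, with $X \in \Hom(V_j,V_i)$ and $Y \in \Hom(V_i,V_j)$. For such an element, the stability of $S$ under $(A,B) \mapsto AB+BA$ gives
\begin{equation}\label{eq:module}
\forall N \in S_i, \; NX+YN \in S_{i,j} \quad \text{and} \quad \forall N \in S_j, \; XN+NY \in S_{i,j}.
\end{equation}

\begin{claim}\label{claim:blocks}
For each $i$, either $n_i=1$ and $S_i=\End(V_i)$, or $n_i=p=2$ and $S_i=\mathfrak{sl}(V_i)$. Moreover $\dim S_{i,j}=n_in_j$ for all $i \neq j$.
\end{claim}

\begin{proof}
Let $N \in S_i$. Since $\End(V_i)$ is finite, some positive power $e$ of $N$ is idempotent, and $e \in S$. If $N$ were neither nilpotent nor invertible in $\End(V_i)$, we would have $e \notin \{0,e_i\}$, and replacing $e_i$ with $e$ and $e_i-e$ would contradict the maximality of $r$. Hence the Block Lemma applies, and $\dim S_i \leq \binom{n_i+1}{2}$.

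Next, $\ad_{e_i}(X+Y)=X-Y$ and $(-1)^{q-1}=1$ in $\F$, so that
$$\beta_{e_i}(X+Y,X'+Y')=\tr(XY')+\tr(YX').$$
This bilinear form is nondegenerate on $\Hom(V_j,V_i) \oplus \Hom(V_i,V_j)$, and it vanishes on $S_{i,j} \times S_{i,j}$ because $S$ is flat. Hence $\dim S_{i,j} \leq n_in_j$.

These upper bounds add up to $\binom{n+1}{2}$, so by \eqref{eq:Peirce} they are all attained. The Block Lemma then gives the structure of $S_i$. If $n_i=2$, the fact that $e_i \in \mathfrak{sl}(V_i)$ forces $p=2$.
\end{proof}

\begin{claim}\label{claim:trichotomy}
Let $i \neq j$. Either $S_{i,j}=\Hom(V_j,V_i)$, or $S_{i,j}=\Hom(V_i,V_j)$, or the projections of $S_{i,j}$ to these two spaces are both bijective.
\end{claim}

\begin{proof}
By Claim \ref{claim:blocks}, the spaces $S_i$ and $S_j$ generate the algebras $\End(V_i)$ and $\End(V_j)$. By \eqref{eq:module}, the projection of $S_{i,j}$ to $\Hom(V_j,V_i)$ is thus stable under left composition with $\End(V_i)$ and right composition with $\End(V_j)$. Hence it is either zero or the full space. The same holds for the other projection. The claim follows because $\dim S_{i,j}=n_in_j$.
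\end{proof}

In the last case of Claim \ref{claim:trichotomy}, we say that $i$ and $j$ are \textbf{linked}.

\subsection{A non-triangularizable $3$-by-$3$ matrix}

The map $t \in \F \mapsto t^3-t^2 \in \F$ vanishes at $0$ and $1$, so it is not surjective. Fix $w \in \F$ outside of its range. The polynomial $t^3-t^2-w$ is then irreducible over $\F$, with three distinct roots in $\Fbar$. It is the characteristic polynomial of
$$\begin{bmatrix}
1 & 0 & 1 \\
1 & 0 & 0 \\
0 & w & 0
\end{bmatrix}.$$
Hence outcome (ii) holds as soon as there are $M \in S$ and linearly independent vectors $z,x,y$ such that
\begin{equation}\label{eq:cycle}
Mz=z+x, \quad Mx=wy \quad \text{and} \quad My=z.
\end{equation}

\subsection{The case where two indices are linked}

Assume that $i$ and $j$ are linked, with $n_i \geq n_j$. In particular, in an element $X+Y$ of $S_{i,j}$ we have $X=0$ if and only if $Y=0$.

\vskip 2mm
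\noindent \textbf{Case 1. $n_i=2$ and $n_j=1$.} \\
Take a nonzero element $X+Y$ of $S_{i,j}$ and a nonzero vector $z \in V_j$, and set $x:=Xz \neq 0$. Choose $N_0 \in \mathfrak{sl}(V_i)$ with kernel and range equal to $\F x$. Then $N_0X=0$, so \eqref{eq:module} gives $YN_0=0$, that is $Yx=0$. Since $Y \neq 0$, there is $y \in V_i$ with $Yy=z$, and $(x,y)$ is a basis of $V_i$. Define $N \in \mathfrak{sl}(V_i)$ by $Nx=wy$ and $Ny=0$. The element $M:=e_j+X+Y+N$ of $S$ satisfies \eqref{eq:cycle}, so outcome (ii) holds.

\vskip 2mm
\noindent \textbf{Case 2. $n_i=n_j$.} \\
Take $X+Y \in S_{i,j}$ such that $X : V_j \rightarrow V_i$ is bijective. Then $Y$ is also bijective. This is clear if $n_i=1$. If $n_i=2$ and $Y$ were singular, there would be a nonzero $N \in \mathfrak{sl}(V_i)$ with $YN=0$, while $NX \neq 0$, and this would contradict \eqref{eq:module}.

Hence $XY$ has an eigenvalue $\mu \neq 0$ in $\Fbar$, with an eigenvector $v \in V_i \otimes_{\F} \Fbar$. For $a \in \F$, the matrix $M_a:=ae_i+X+Y$ belongs to $S$, and it maps $v$ to $av+Yv$ and $Yv$ to $\mu v$. The roots of $t^2-at-\mu$ are therefore eigenvalues of $M_a$. If they belonged to $\F$ for every $a \in \F$, then $\mu$ would lie in $\F$ and $t \mapsto t-\mu t^{-1}$ would map $\F \smallsetminus \{0\}$ onto $\F$, which is impossible. So some $M_a$ has an eigenvalue outside of $\F$, and by Galois conjugation it has at least two.

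If $r \geq 3$, then $0$ is a further eigenvalue of $M_a$, and outcome (ii) holds.

If $r=2$, then $n \in \{2,4\}$ and $S$ is not weakly triangularizable. To reach outcome (iii), it remains to identify $S$ when $n=4$ and $q=2$. Choose bases of $V_i$ and $V_j$ in which $X$ is represented by $I_2$, and view the elements of $S_{i,j}$ as pairs of $2$-by-$2$ matrices. For every $N \in \mathfrak{sl}_2(\F_2)$, both $(N,YN)$ and $(N,NY)$ belong to $S_{i,j}$ by \eqref{eq:module}, and hence $YN=NY$. Thus $Y$ is a nonzero scalar matrix, that is $Y=I_2$. Using \eqref{eq:module} twice, we see that $S_{i,j}$ contains $(N_1N_2,N_2N_1)$ for all $N_1,N_2$ in $\mathfrak{sl}_2(\F_2)$.

Now $JN^TJ=N$ for all $N \in \mathfrak{sl}_2(\F_2)$, so $N_2N_1=J(N_1N_2)^TJ$. As the products $N_1N_2$ span $\Mat_2(\F_2)$, we conclude that $S$ is represented by the space of all matrices
\begin{equation}\label{eq:B4}
\begin{bmatrix}
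N & Z \\
JZ^TJ & N'
\end{bmatrix} \quad \text{with $N,N' \in \mathfrak{sl}_2(\F_2)$ and $Z \in \Mat_2(\F_2)$.}
\end{equation}
Since $J\,\Mats_2(\F_2)=\mathfrak{sl}_2(\F_2)$, this space is $\calB_4(\F_2)$.

\subsection{Completing the proof}

Assume finally that no two indices are linked. For $i \neq j$, write $i \rightarrow j$ when $\Hom(V_i,V_j) \subseteq S$. By Claim \ref{claim:trichotomy}, exactly one of $i \rightarrow j$ and $j \rightarrow i$ holds.

Suppose that there is a cycle $i \rightarrow j \rightarrow k \rightarrow i$. Pick nonzero vectors $z \in V_i$, $x \in V_j$ and $y \in V_k$. Adding to $e_i$ suitable elements of $\Hom(V_i,V_j)$, $\Hom(V_j,V_k)$ and $\Hom(V_k,V_i)$, we get an element of $S$ that satisfies \eqref{eq:cycle}. Hence outcome (ii) holds.

If there is no such cycle, the relation $\rightarrow$ is a strict total order. After renumbering, $S_{i,j}=\Hom(V_j,V_i)$ for all $i<j$. Then \eqref{eq:Peirce} and Claim \ref{claim:blocks} show that $S$ is similar to a standard joint.

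This proves Proposition \ref{prop:structure}, and with it Theorem \ref{theo:main} and Corollary \ref{cor:allfields}.

\section{Matrices over $\F_2$ with at most two eigenvalues}\label{section:2spec}

We now prove Theorem \ref{theo:2spec}. Throughout the section, $\F=\F_2$.

Let us first check that $\calB_4(\F_2)$, which has dimension $10$, is $\overline{2}$-spec (see also \cite{dSPfew2}). If $M=(J \oplus J)G$ with $G$ symmetric, then $\chi_M=\det G_t$, where $G_t:=t(J \oplus J)+G$. The derivative of $\chi_M$ is $\tr(\adj(G_t)(J \oplus J))$, and it vanishes because the adjugate matrix $\adj(G_t)$ is symmetric. Hence $\chi_M$ is the square of a polynomial of degree $2$, as required. The space $\calB_4(\F_2)$ is not weakly triangularizable: taking $N=Z=I_2$ and $N'=0$ in \eqref{eq:B4} gives the characteristic polynomial $(t^2+t+1)^2$.

\subsection{Reduction to the case $n \equiv 2 \pmod 4$}

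Let $n \geq 3$, set $V:=\F^n$, and let $S$ be a $\overline{2}$-spec subspace of $\End(V)$ with $\dim S \geq \binom{n+1}{2}$. In view of Theorem \ref{theo:main}, we may assume that the set $\calE$ of the non-triangularizable elements of $S$ is nonempty. We must prove that $n=4$ and that $S$ is similar to $\calB_4(\F_2)$.

An irreducible polynomial over $\F_2$ has distinct roots, and the only one with degree $2$ is $t^2+t+1$. Hence $n=2m$ for some integer $m$, and every element of $\calE$ has characteristic polynomial
$$\chi_0:=(t^2+t+1)^m.$$
The characteristic polynomials of the other elements of $S$ are among the $n+1$ polynomials $t^a(t+1)^{n-a}$. Consider the function
$$f : M \in S \longmapsto \tr(M^3)+\tr(M) \in \F.$$
It vanishes outside of $\calE$. For $M \in \calE$, we have $\tr(M^3)=0$ and $\tr(M)=m \cdot 1_{\F}$.

If $m$ is even, then $f=0$, so $S$ is flat by the Flatness Lemma. Proposition \ref{prop:dimension} gives $\dim S=\binom{n+1}{2}$. Outcomes (i) and (ii) of Proposition \ref{prop:structure} are ruled out by our assumptions, and outcome (iii) is the desired conclusion.

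From now on we assume that $m$ is odd, and we look for a contradiction. Note that $n \geq 6$, that $f$ is the indicator function of $\calE$, and that all the elements of $\calE$ have trace $1$.

\subsection{A lemma on cyclic vectors}

\begin{lemma}\label{lemma:cyclic}
Let $H$ be a vector space of dimension $k \geq 2$ over $\F_2$, and let $x \in H$.
\begin{enumerate}[(a)]
\item If $x$ is a cyclic vector for $M \in \End(H)$, then $\theta \in H^\star \mapsto \chi_{M+\theta \otimes x}$ is injective.
\item Let $\calA$ be an affine subspace of $\End(H)$ such that $x$ is a cyclic vector for each of its elements. If these elements have at most $s$ distinct characteristic polynomials, then $|\calA| \leq s\,2^{\binom{k}{2}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (a) is classical. One has $\chi_{M+\theta \otimes x}=\chi_M-\theta(\adj(t\id-M)\,x)$. The coefficients of $\adj(t\id-M)\,x$, as a polynomial in $t$, are vectors $P_0(M)x,\dots,P_{k-1}(M)x$ in which $P_i$ is monic with degree $i$. They form a basis of $H$, and (a) follows.

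For (b), let $\pi : H \rightarrow H/\F x$ be the projection. By (a), the map $M \in \calA \mapsto (\pi M,\chi_M)$ is injective. So it suffices to prove that the affine space $\pi\calA$ has dimension at most $\binom{k}{2}$.

Since $x$ is cyclic for the elements of $\calA$, all the elements of $\pi\calA$ are surjective. Take one of them, say $u_0$, and let $z$ span its kernel. The elements of $\pi\calA$ that vanish at $z$ form an affine subspace of codimension at most $k-1$, and they induce isomorphisms from $H/\F z$ to $H/\F x$. Composing them with the inverse of the one induced by $u_0$, we get an affine space of automorphisms of $H/\F z$ that contains the identity. No element of its translation vector space has the eigenvalue $1$, so its dimension is at most $\binom{k-1}{2}$ by Theorem \ref{theo:trivialspectrum}. Therefore $\dim \pi\calA \leq (k-1)+\binom{k-1}{2}=\binom{k}{2}$.
\end{proof}

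\subsection{A rank one perturbation}

\begin{claim}\label{claim:rankone}
There exist $A \in \calE$ and a rank $1$ element $U \in S$ such that $A+U \notin \calE$.
\end{claim}

\begin{proof}
We start with the dimension count from section 2.2 of \cite{dSP3}. Let $x \in V$ be nonzero. The subspace $S_x:=\{M \in S : Mx \in \F x\}$ has codimension at most $n-1$ in $S$. It is disjoint from $\calE$, so its image in $\End(V/\F x)$ is weakly triangularizable. By Theorem \ref{theo:main},
$$\binom{n+1}{2} \leq \dim S \leq (n-1)+\binom{n}{2}+\dim\bigl(S \cap (V^\star \otimes x)\bigr).$$
Hence $S$ contains an operator with range $\F x$.

We continue with a shortest cycle argument of the kind used in \cite{dSPrank}. Suppose that the claim fails, and take $A \in \calE$ and a basis $(x_1,\dots,x_n)$ of $V$. As $A$ is invertible, for each $i$ there is a nonzero form $\varphi_i$ such that $U_i:=\varphi_i \otimes Ax_i \in S$. Draw an arc from $i$ to $j$ whenever $\varphi_i(x_j)=1$, loops being allowed. Every vertex has an outgoing arc, so there is a directed cycle. Let $\Gamma$ be the vertex set of a shortest one.

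By minimality, each $i \in \Gamma$ has exactly one arc that ends in $\Gamma$. Hence the nonzero vector $z:=\sum_{j \in \Gamma} x_j$ satisfies $\varphi_i(z)=1$ for all $i \in \Gamma$, and it follows that $A+\sum_{i \in \Gamma} U_i$ vanishes at $z$. Yet this matrix belongs to $\calE$, as we see by adding the $U_i$ one at a time, and hence it is invertible. This is a contradiction.
\end{proof}

We fix such a pair $(A,U)$, we write $U=\varphi \otimes x$, and we set
$$g : M \in S \mapsto f(M+U)+f(M) \quad \text{and} \quad \calZ:=\{M \in S : g(M)=1\}.$$
Thus $M \in \calZ$ if and only if exactly one of $M$ and $M+U$ belongs to $\calE$. In particular $A \in \calZ$. Expanding $\tr((M+U)^3)$ and using $U^2=\varphi(x)U$, we find
\begin{equation}\label{eq:g}
g(M)=\varphi(M^2x)+\varphi(x)\,\varphi(Mx).
\end{equation}

\begin{claim}\label{claim:cyclic}
The vector $x$ is cyclic for every $M \in \calZ$.
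\end{claim}

\begin{proof}
The subspace $\F[M]x$ is invariant under $M$ and $M+U$, and these two operators induce the same endomorphism of $V/\F[M]x$. Since $\chi_M$ and $\chi_{M+U}$ are coprime, this quotient is zero.
\end{proof}

\subsection{The final contradiction}

We show in both of the following cases that $2^{n-2} \leq n+2$, which is false because $n \geq 6$.

\vskip 2mm
\noindent \textbf{Case 1. $\varphi(x)=0$.} \\
Here $\tr(U)=0$. As the elements of $\calE$ have trace $1$, the function $g$ vanishes on the hyperplane of $S$ defined by $\tr(M)=0$. By \eqref{eq:g}, it has degree at most $2$. Taking the trace as the first coordinate on $S$, we see that the reduced polynomial of $g$ is divisible by the first variable. Hence $g(M)=\tr(M)\,h(M)$ for some affine function $h$ on $S$. It follows that the nonempty set $\calZ$ is an affine subspace of $S$ with codimension at most $2$. By Claim \ref{claim:cyclic} and point (b) of Lemma \ref{lemma:cyclic},
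$$2^{\binom{n+1}{2}-2} \leq |\calZ| \leq (n+2)\,2^{\binom{n}{2}},$$
and hence $2^{n-2} \leq n+2$.

\vskip 2mm
\noindent \textbf{Case 2. $\varphi(x)=1$.} \\
Set $H:=\Ker \varphi$, and write the elements of $S$ in block form along $V=\F x \oplus H$:
$$M=\begin{bmatrix}
a(M) & R(M) \\
C(M) & D(M)
\end{bmatrix}.$$
Formula \eqref{eq:g} now reads $g(M)=R(M)C(M)$. Set $c:=C(A) \in H$ and
$$\calA:=\{M \in S : C(M)=c \;\text{ and }\; R(M)c=1\}.$$
This is an affine subspace of $S$ that contains $A$, has codimension at most $n$, and is included in $\calZ$.

Let $M \in \calA$. The subspace $\F x \oplus \F[D(M)]c$ is invariant under $M$, so Claim \ref{claim:cyclic} shows that $c$ is a cyclic vector for $D(M)$. Besides, expanding along the first row gives
$$\chi_M+\chi_{M+U}=\chi_{D(M)},$$
and exactly one term on the left equals $\chi_0$. This has two consequences.
\begin{itemize}
\item The polynomial $\chi_{D(M)}$ takes at most $n+1$ values as $M$ ranges over $\calA$. By point (b) of Lemma \ref{lemma:cyclic}, the affine space $D(\calA)$ has at most $(n+1)\,2^{\binom{n-1}{2}}$ elements.
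\item Once $D(M)$ is given, $\chi_M$ is one of $\chi_0$ and $\chi_0+\chi_{D(M)}$. Two elements of $\calA$ with the same block $D(M)$ differ by an element of $V^\star \otimes x$. By point (a) of Lemma \ref{lemma:cyclic}, each fiber of $D : \calA \rightarrow D(\calA)$ therefore has at most two elements.
\end{itemize}
We conclude that
$$2^{\binom{n+1}{2}-n} \leq |\calA| \leq 2(n+1)\,2^{\binom{n-1}{2}},$$
and hence $2^{n-2} \leq n+1$.

\vskip 2mm
Thus $m$ cannot be odd, and Theorem \ref{theo:2spec} is proved.

\end{document}
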